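\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ed}{ed}
\newcommand{\edd}[1]{\ed^{[#1]}}
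\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}

\title[Clifford and Castelnuovo inequalities for the profile]{Clifford and Castelnuovo inequalities for the finite-degree profile of essential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the generic torsor of a finite group $G$ needs only $j$ parameters after a field extension of degree $d\ge2$. For $j=1$ the geometry of curves constrains $G$ strongly. We prove constraints of the same kind for $j\ge2$. First, if $G$ is simple and has no proper subgroup of index $\le d$, then it acts faithfully on a rationally connected variety of dimension at most $j+2d-3$. Second, if $j=2$, then such a group has order $O(d^4)$. For instance, reducing the generic $\PSL_2(\F_q)$-torsor to two parameters requires degree at least $cq^{3/4}$. For larger $j$ the order is $O_j(d^{2j})$ unless $G$ acts faithfully on a non-uniruled variety of dimension $\le j$ and Kodaira dimension $\le0$. Both theorems have versions for all finite groups. They follow from analogues, in every dimension, of the inequalities of Clifford and Castelnuovo, with unirational families of zero-cycles in place of linear systems.
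\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Accessory equations}
The general quintic depends on two parameters, and Klein reduced it to one by first solving an accessory equation of degree $4$. How much can an accessory equation of a given degree achieve in general? Let $G$ be a finite group, $V$ a faithful complex representation, $L=\C(V)$, $K=L^G$, and let $\tau$ be the generic torsor $L/K$. Following Shukla \cite{Sh}, put
\[
\edd d(G)=\min\{\ed(\tau\otimes_KF_0):[F_0:K]\le d\},\qquad d_j(G)=\min\{d:\edd d(G)\le j\}.
\]
Thus $\edd1(G)$ is the essential dimension $\ed(G)$ of Buhler and Reichstein \cite{BR}. The invariant $\ed(G;\le d)$ of Farb and Wolfson \cite{FW} is the variant in which $L\otimes_KF_0$ is required to be a field.

A reduction to $j$ parameters in degree $d$ gives a $G$-variety $Z$ of dimension $j$ together with a family of zero-cycles of degree $d$ on $Z$, parametrised by $V$. If $Z$ is a curve, the family lies in a linear system, and the lower bounds of \cite{FW} and \cite[\S\S8--9]{Sh} come from the theorems of Clifford and Castelnuovo. If $j\ge2$, there is no linear system, and $Z$ can be of general type. The known bounds in that range work one prime at a time, or lose a factor $d$ in the dimension. Here we extend both classical inequalities to every dimension and apply them to the profile.

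\subsection*{Results}
Let $\rc(G)$ be the least dimension of a rationally connected variety on which $G$ acts faithfully. Then $\rc(G)\le\ed(G)$. Put $c(1)=0$ and $c(d)=2d-3$ for $d\ge2$.

\begin{thmA}[Section~\ref{sec:groups}]
Let $G$ be a finite group and $j=\edd d(G)$. There are a subgroup $H\le G$ and a normal series of $H$, each of whose factors is labelled either \emph{small} or \emph{geometric}, such that
\[
[G:H]\prod_{P\text{ small}}|P|\le d\qquad\text{and}\qquad\sum_{P\text{ geometric}}\rc(P)\le j+c(d).
\]
In particular, if $S\le G$ is a simple group with no proper subgroup of index $\le d$, then
\[
\edd d(G)\ge\rc(S)-c(d).
\]
\end{thmA}

So, up to an additive error linear in $d$, an accessory equation cannot reduce a simple group below the dimension allowed by rational connectedness. For the general polynomial of degree $n\ge5$ and $2\le d<n$ we get $\edd d(S_n)\ge\rc(A_n)-2d+3$. Rationally connected varieties cannot be left out of the picture: they can halve the essential dimension of a perfect group in degree $2$ (Example~\ref{ex:segre}).

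The second theorem concerns fixed $j$ and large $d$. Let $\nu(H)$ be the product of the orders of the non-abelian composition factors of $H$. Let $b_j\le\infty$ be the supremum of $\nu(H)$ over finite groups $H$ acting faithfully on non-uniruled varieties of dimension $\le j$ and Kodaira dimension $\le0$. The classification of surfaces gives $b_2<\infty$ (Lemma~\ref{lem:b2}).

\begin{thmB}[Section~\ref{sec:groups}]
Let $j\le2$, or more generally let $b_j<\infty$. There is a constant $C_j$ with the following property. If $\edd d(G)\le j$, then $G$ has a subgroup $H$ of index $\le d$ such that
\[
\nu(H)\le C_j\Bigl(\frac d{[G:H]}\Bigr)^{2j}.
\]
If $\ed(G;\le d)\le j$, one can take $H=G$.
\end{thmB}

In particular, a non-abelian simple group with $\ed(G;\le d)\le2$ has $d\ge c\,|G|^{1/4}$, for an absolute constant $c>0$. For $\PSL_2(\F_q)$ we obtain $cq^{3/4}\le d_2\le q(q-1)$ (Corollary~\ref{cor:psl}). We do not prove that $b_j$ is finite for $j\ge3$. What the argument gives unconditionally in that range is stated in Remark~\ref{rem:uncond}.

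Both theorems rest on a statement in which no group appears. Let $L=\C(x_1,\dots,x_n)$, let $F/L$ have degree $d\ge2$, and let $M\subseteq F$ be the function field of a smooth projective variety $Z$ of dimension $j\ge1$. These data define a family of zero-cycles of degree $d$ on $Z$, parametrised by $\PP^n$. An intermediate field $L\subseteq E\subseteq F$ splits each cycle into blocks of $[F:E]$ points. The blocks move in a family of dimension $\trdeg M_E$, where $M_E\subseteq E$ is generated by the coefficients of the minimal polynomials over $E$ of the elements of $M$. A priori this dimension can be as large as $j\,[F:E]$.

\begin{thmC}[Theorems~\ref{thm:clifford} and~\ref{thm:castelnuovo}]
Assume that $Z$ is not uniruled.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a canonical intermediate field $E\ne F$ with $\trdeg M_E\le j+2[F:E]-3$. In particular, if the monodromy is primitive, the family of cycles has dimension at most $j+2d-3$.
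\item Suppose that $Z$ is of general type, with canonical model $Y$, and that $\trdeg M_E>j$ for every $E\ne F$. Then the Seshadri constant of $K_Y$ at a very general point is less than $2(j+1)d(d-1)$.
\end{enumerate}
\end{thmC}

For curves, (a) is a weak form of the bound on the dimension of a linear system, and (b) is a Castelnuovo-type bound $2g-2<4d(d-1)$. The term $2d-3$ in (a) is optimal up to a factor $2$ (Example~\ref{ex:sharp}).

\subsection*{Relation to earlier work}
Essential dimension relative to a class of accessory extensions was studied in \cite{FKW}. The geometric lower bounds of \cite{FW,Sh} concern one parameter, and the idea of applying Castelnuovo's inequality to this problem is due to Farb and Wolfson. For arbitrary $j$, Shukla proves a Sylow divisibility theorem and a rank--index theorem, and asks for a structural description of optimal extensions \cite[Question~10.4]{Sh}. Theorem~A is a partial answer.

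Passing to the space of $d$-point configurations on $Z$ bounds $\ed(G)$ by roughly $dj$. A precise $p$-local form of this argument is due to Haution \cite{Hau}. Theorem~A replaces the product $dj$ by a sum, at the cost of replacing $\ed$ by $\rc$. The use of the Jordan property \cite{PS,Bi} to bound essential dimension goes back to Reichstein \cite{Re}. The Sylow subgroups of $\PSL_2(\F_p)$ are cyclic or dihedral, so the Sylow and rank--index bounds say nothing about $d_2$ for this group. We know of no earlier lower bound for it that is polynomial in $p$.

Several of our tools are borrowed. Lemma~\ref{lem:iso} adapts Hamidoune's method of atoms \cite{Ham}, in the form used for field extensions in \cite{BSZ}. Linear Kneser theorems have been applied to the splitting type of covers of $\PP^1$ in \cite{VV}. Comparing $K_Z$ with the ramification of a covering family of curves is standard in the study of measures of irrationality \cite{BDELU}. Proposition~\ref{prop:fib} is an equivariant form of the fibration theorems of Nakamaye \cite{Na} and Hwang--Keum \cite{HK}, proved by the method of Ein--K\"uchle--Lazarsfeld \cite{EKL}. The new ingredients are Propositions~\ref{prop:lower} and~\ref{prop:upper}, which bound one and the same intersection number from below and from above.

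\subsection*{Roadmap}
Section~\ref{sec:conv} sets up notation and lists the results we quote. Section~\ref{sec:iso} contains the linear algebra. Sections~\ref{sec:clifford} and~\ref{sec:castelnuovo} prove the two parts of Theorem~C, and Section~\ref{sec:fib} turns a small Seshadri constant into a fibration. Theorems~A and~B and their corollaries are deduced in Section~\ref{sec:groups}. Section~\ref{sec:open} collects questions.

\section{Conventions and background}\label{sec:conv}

We work over $\C$. Varieties are irreducible, and all fields of functions contain $\C$. A reduction over any field of characteristic $0$ descends to a countable subfield, and so gives one over $\C$ of no larger degree. Our lower bounds therefore hold over every such field.

\subsection{Witnesses}
\begin{definition}
A \emph{witness} for a finite group $H$ is a pair $(F,M)$ of the following kind. The field $F$ is a finite extension of $L=\C(V)$, where $V$ is a representation of $H$. The action of $H$ on $L$ is extended to $F$, and $M\subseteq F$ is an $H$-stable subfield. The \emph{degree} of the witness is $[F:L]$, its \emph{dimension} is $\trdeg M$, and its \emph{kernel} is the kernel of the action on $M$.
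\end{definition}

We write $Z$ for a smooth projective $H$-variety with function field $M$. The next lemma is the translation of \cite[Thm.~4.1]{Sh} into this language.

\begin{lemma}\label{lem:witness}
If $\edd d(G)\le j$, then some subgroup $H\le G$ has a witness with trivial kernel, dimension $\le j$ and degree $\le d/[G:H]$. If $\ed(G;\le d)\le j$, one can take $H=G$.
\end{lemma}
\begin{proof}
Let $[F_0:K]\le d$, and suppose that $L\otimes_KF_0\cong P\otimes_{E_0}F_0$ for a $G$-Galois algebra $P$ over a subfield $E_0\subseteq F_0$ with $\trdeg E_0\le j$. Let $F$ be a field factor of $L\otimes_KF_0$ and $H$ its stabiliser. Then $F/F_0$ is Galois with group $H$, so $[F:L]=[F_0:K]/[G:H]$. The image $M$ of $P$ in $F$ is an $H$-stable field, finite over $E_0$. Since $F=F_0M$, the action of $H$ on $M$ is faithful. If $L\otimes_KF_0$ is a field, then $H=G$.
\end{proof}

\subsection{Blocks}\label{ss:blocks}
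Let $L\subseteq F\supseteq M$, $d$ and $j$ be as in the paragraph before Theorem~C, and let $\tilde F$ be the Galois closure of $F/L$. Choose a transcendence basis $u_1,\dots,u_j$ of $M$. Let $J=(\partial u_a/\partial x_b)$ be the Jacobian matrix, which has entries in $F$ and rank $j$.

\begin{lemma}\label{lem:blocks}
Let $L\subseteq E\subseteq F$ and $m=[F:E]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\trdeg M_E$ is the rank of the matrix obtained by stacking the $\sigma(J)$, $\sigma\in\Gal(\tilde F/E)$.
\item Let a finite group $H$ act on $F$, preserving $E$ and $M$. Then $H$ preserves $M_E$. Its kernels $N$ on $M$ and $N'$ on $M_E$ satisfy $N\le N'$ and $[N':N]\le m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The compositum of the fields $\sigma(M)$ is algebraic both over $M_E$ and over the field generated by the $\sigma(u_a)$. Each $\sigma$ commutes with the $\partial/\partial x_b$, so the Jacobian criterion applies.

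(b) An element $g\in H$ carries the minimal polynomial of $x\in M$ over $E$ to that of $gx$. Hence $M_E$ is stable and $N\le N'$. It also follows that $N'$ permutes the roots of each such polynomial, so its orbits on $M$ have size $\le m$. A primitive element of $M/M^{N'}$ has an orbit of size $[N':N]$.
\end{proof}

The following number measures how freely the blocks move:
\begin{equation}\label{eq:eta}
\eta=\min_{L\subseteq E\subsetneq F}\frac{\trdeg M_E-j}{[F:E]-1}.
\end{equation}
Either $\eta=0$ or $\eta\ge1/(d-1)$. In the second case $F=LM$, because $E=LM$ has $M_E=M$.

\subsection{Quoted results}
\begin{fact}[\cite{Ca,KMM,GHS,BDPP}]\label{fact:mrc}
A smooth projective variety $Z$ has a birationally canonical dominant rational map $Z\dashrightarrow B$, its maximal rationally connected fibration. The general fibre is rationally connected, and $B$ is not uniruled. If $Z$ is not uniruled, then $K_Z$ is pseudo-effective.
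\end{fact}

\begin{fact}[\cite{PS,Bi}]\label{fact:jordan}
There is a constant $I_j$ such that every finite group acting faithfully on a rationally connected variety of dimension $\le j$ has a normal abelian subgroup of index $\le I_j$.
\end{fact}

\begin{fact}[{\cite{BCHM}, \cite[Thm.~1.4]{HMX}}]\label{fact:hmx}
A smooth projective variety $Z$ of general type has a canonical model $Y$, with canonical singularities and $K_Y$ ample. There is an integer $r_j\ge1$ such that, whenever $\dim Z\le j$ and a finite group $N$ acts on $Z$, the $N$-invariant sections of $r_jK_Z$ map $Z/N$ birationally onto its image.
\end{fact}

\begin{fact}[{\cite{EKL}, \cite[Prop.~5.2.13]{La}}]\label{fact:ekl}
Let $W$ and $T$ be smooth varieties with $T$ affine, and let $\mathcal L$ be a line bundle on $W$. Let $U\subseteq U^+\subseteq W\times T$ be subvarieties, with $U^+$ dominating $W$. For every divisor $\mathcal E\in|\mathrm{pr}_1^*\mathcal L|$ there is a divisor $\mathcal E'\in|\mathrm{pr}_1^*\mathcal L|$ that does not contain $U^+$ and satisfies $\mult_U\mathcal E'\ge\mult_U\mathcal E-\mult_{U^+}\mathcal E$.
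\end{fact}

Let $A$ be an ample $\Q$-Cartier divisor on a projective variety $Y$, and let $y\in Y$ be a smooth point. The \emph{Seshadri constant} $\eps(A;y)$ is the infimum of $(A\cdot\gamma)/\mult_y\gamma$ over curves $\gamma\ni y$. It is also the largest $t$ for which $A-tP$ is nef on the blow-up of $y$, where $P$ is the exceptional divisor \cite[\S5.1]{La}.

Suppose that $Y$ is defined over a countable algebraically closed field $k_0\subset\C$. A point of $Y$ is \emph{$k_0$-generic} if it lies on no proper closed subset defined over $k_0$. Any two such points are conjugate under $\Aut(\C/k_0)$. So if $A$ is also defined over $k_0$, they have the same Seshadri constant.

\section{An isoperimetric inequality for field extensions}\label{sec:iso}

Let $F/K$ be any separable field extension of degree $d\ge2$. Let $T\subseteq F^j$ be a $K$-subspace that spans $F^j$ over $F$. For a $K$-subspace $S\subseteq F$, let $ST$ be the $K$-span of the products $st$. For an intermediate field $E$ put $h(E)=\dim_EET$, and set
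\[
\eta(T)=\min_{K\subseteq E\subsetneq F}\frac{h(E)-j}{[F:E]-1}.
\]

\begin{lemma}\label{lem:iso}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every non-zero $K$-subspace $S\subseteq F$ satisfies
\[
dj-\dim_KST\le(j-\eta(T))\,(d-\dim_KS).
\]
\item Among the fields $E$ that attain the minimum $\eta(T)$ there is a smallest one.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\eta=\eta(T)$ and $f(S)=\dim_KST-(j-\eta)\dim_KS$. Part (a) says that $f(S)\ge f(F)$. For a field $E$ with $[F:E]=m\ge2$ we have
\[
f(E)-f(F)=\frac dm\bigl(h(E)-j-(m-1)\eta\bigr)\ge0,
\]
with equality exactly when $E$ attains the minimum.

Call a non-zero subspace \emph{extremal} if it minimises $f$ among non-zero subspaces. Since $(S+S')T=ST+S'T$ and $(S\cap S')T\subseteq ST\cap S'T$, we have
\[
f(S+S')+f(S\cap S')\le f(S)+f(S').
\]
So a non-zero intersection of two extremal subspaces is extremal. Also $f(aS)=f(S)$ for $a\in F^\times$. Hence there is a smallest extremal subspace $E_0$ containing $1$. For $0\ne a\in E_0$, the subspace $a^{-1}E_0$ is extremal and contains $1$, so $aE_0\subseteq E_0$. Thus $E_0$ is a field, and $f(E_0)\ge f(F)$. This proves (a).

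The fields attaining $\eta$ are therefore the extremal fields other than $F$. All of them contain $E_0$. In particular $E_0\ne F$, so $E_0$ is one of them.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose that $T$ is the $K$-span of the columns of a $j\times n$ matrix $J$ over $F$, and let $\tilde F$ be the Galois closure of $F/K$. Then $h(E)$ is the rank of the matrix obtained by stacking the $\sigma(J)$, $\sigma\in\Gal(\tilde F/E)$.
\end{lemma}
\begin{proof}
The kernel of the stacked matrix in $\tilde F^n$ is stable under $\Gal(\tilde F/E)$, so it is spanned by its vectors in $E^n$. These form the kernel of the $E$-linear surjection $J\colon E^n\to ET$.
\end{proof}

Apply this with $K=L$ and $J$ the Jacobian matrix. By Lemma~\ref{lem:blocks}(a), $\eta(T)$ is then the number $\eta$ of \eqref{eq:eta}.

\section{The Clifford inequality}\label{sec:clifford}

Keep the notation of Section~\ref{ss:blocks}, with $d\ge2$ and $j\ge1$.

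\subsection{Restriction to a line}\label{ss:line}
Let $\pi\colon X\to\PP^n$ and $\tilde X\to\PP^n$ be the normalisations of $\PP^n$ in $F$ and in $\tilde F$. Let $\varphi\colon X\dashrightarrow Z$ be the map given by $M\subseteq F$. A general line $\ell\subseteq\PP^n$ misses any given closed subset of codimension $\ge2$. By Bertini's theorems, its preimages $D\subseteq X$ and $\tilde D\subseteq\tilde X$ are smooth irreducible curves. Moreover $X$ is smooth along $D$, and $\varphi$ is a morphism near $D$.

The curve $\tilde D$ is Galois over $\ell$ with group $\Gamma=\Gal(\tilde F/L)$. Hence the intermediate fields of $\C(D)/\C(\ell)$ correspond to those of $F/L$. Let
\[
\rho=2g(D)-2+2d
\]
be the degree of the ramification divisor of $D\to\ell$. For a divisor or line bundle $\mathcal L$ on $Z$ we abbreviate $\deg(\varphi^*\mathcal L|_D)$ to $\mathcal L\cdot D$. The curves $D$ cover $X$, and $\varphi$ is dominant. So $\mathcal L\cdot D\ge0$ whenever $\mathcal L$ is pseudo-effective.

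\begin{proposition}\label{prop:lower}
For every $Z$ we have $\ \rho-K_Z\cdot D\ \ge\ \frac12\eta\rho+dj$.
\end{proposition}
\begin{proof}
\emph{Step 1: a bundle on $D$.} The normal bundle of $D$ in $X$ is the pullback of that of $\ell$. So $d\pi$ embeds $T_X|_D$ in $\pi^*T_{\PP^n}|_D$ with a cokernel of length $\rho$. Let $Q$ be the quotient of $\pi^*T_{\PP^n}|_D$ by the saturation of $\ker d\varphi$. It is a vector bundle of rank $j$. The image of $T_X|_D$ in $Q$ has colength $\le\rho$. That image is isomorphic to the image of $d\varphi$, a subsheaf of full rank in $\varphi^*T_Z|_D$. Therefore
\begin{equation}\label{eq:degQ}
\deg Q\le\rho-K_Z\cdot D.
\end{equation}

The vector fields $\partial/\partial x_b$ and the forms $du_a$ identify the generic fibre of $Q$ with $\C(D)^j$, and the quotient map with the matrix $J|_D$. Let $T$ be the $\C(\ell)$-span of the columns of $J|_D$. Since $\ell$ is general, the stacked matrices of Lemma~\ref{lem:rank} keep their ranks on $\tilde D$. Hence $\eta(T)=\eta$.

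\emph{Step 2: a filtration of $\pi_*Q$.} Write
\[
\pi_*\OO_D=\bigoplus_{s=1}^d\OO(-a_s),\qquad 0=a_1\le\dots\le a_d.
\]
Riemann--Roch gives $\sum a_s=\rho/2$ and $\deg\pi_*Q=\deg Q-j\rho/2$. The bundle $T_{\PP^n}|_\ell\cong\OO(2)\oplus\OO(1)^{n-1}$ contains $\OO(1)^n$ as a subsheaf of full rank. By the projection formula we obtain a generically surjective map
\[
\OO(1)^n\otimes\pi_*\OO_D\longrightarrow\pi_*Q.
\]
Let $\mathcal G_s$ be the image of $\OO(1)^n$ tensored with the first $s$ summands of $\pi_*\OO_D$, and let $w_s$ be its rank. Thus $w_0=0$ and $w_d=dj$. The generic fibre of $\mathcal G_s$ is $S_sT$, where $S_s\subseteq\C(D)$ has dimension $s$ over $\C(\ell)$. Lemma~\ref{lem:iso}(a) gives
\begin{equation}\label{eq:ws}
dj-w_s\le(j-\eta)(d-s)\qquad(1\le s\le d).
\end{equation}

\emph{Step 3: degrees.} The sheaf $\mathcal G_s/\mathcal G_{s-1}$ is a quotient of $\OO(1-a_s)^n$, so its degree is at least $(1-a_s)(w_s-w_{s-1})$. Summation by parts and \eqref{eq:ws} give
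\[
\sum_{s=1}^da_s(w_s-w_{s-1})=\sum_{s=1}^{d-1}(a_{s+1}-a_s)(dj-w_s)\le(j-\eta)\sum_{s=1}^{d-1}(a_{s+1}-a_s)(d-s)=(j-\eta)\frac\rho2.
\]
Hence
\[
\deg Q-\frac{j\rho}2=\deg\pi_*Q\ge\deg\mathcal G_d\ge dj-(j-\eta)\frac\rho2.
\]
Now use \eqref{eq:degQ}.
\end{proof}

\begin{theorem}\label{thm:clifford}
There is an intermediate field $E\ne F$ that attains the minimum \eqref{eq:eta} and is stable under every $\C$-automorphism of $F$ preserving $L$ and $M$. If $Z$ is not uniruled, then $\eta<2$, and so
\[
\trdeg M_E\le j+2[F:E]-3.
\]
\end{theorem}
\begin{proof}
These automorphisms permute the fields attaining the minimum, so they preserve the smallest one, which exists by Lemma~\ref{lem:iso}(b). If $Z$ is not uniruled, then $K_Z\cdot D\ge0$ by Fact~\ref{fact:mrc}. Proposition~\ref{prop:lower} gives $\frac12\eta\rho<\rho$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $Z\subset\PP^{j+1}$ be a smooth hypersurface of degree $d=j+2$, so that $K_Z=0$. Its intersections with lines form a rational family of cycles with monodromy group $S_d$. The family has dimension $2j=j+d-2$. Thus $2d-3$ cannot be replaced by anything smaller than $d-2$. The hypothesis on $Z$ is also needed: $\Sym^d\PP^j$ is unirational of dimension $dj$.
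\end{example}

\section{The Castelnuovo inequality}\label{sec:castelnuovo}

We now bound $\rho-K_Z\cdot D$ from above, using an interpolation determinant. For $k\ge0$ put
\[
\mu_k=\sum_{\alpha\in\Z_{\ge0}^{j-1},\ |\alpha|\le k}(k+1-|\alpha|)^2=\frac{2k^{j+1}}{(j+1)!}+O(k^j).
\]

\begin{proposition}\label{prop:upper}
Suppose that some fibre of $D\to\ell$ maps to $d$ distinct points $z_1,\dots,z_d$ of $Z$. Let $\mathcal L$ be a line bundle on $Z$ such that $H^0(Z,\mathcal L)\to\bigoplus_i\mathcal L\otimes\OO_Z/\mathfrak m_{z_i}^{k+1}$ is surjective. Then
\[
\binom{k+j}{j}\,\mathcal L\cdot D+\binom{k+j}{j+1}\,K_Z\cdot D\ \ge\ \frac{\mu_k\rho}2.
\]
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the bundle of $k$-jets of $\mathcal L$. It has a filtration with quotients $\mathcal L\otimes\Sym^i\Omega_Z$, $0\le i\le k$. So the left side of the inequality is $\det\mathcal P\cdot D$.

Choose $d\binom{k+j}j$ sections of $\mathcal L$ whose jets form a basis of $\bigoplus_i\mathcal P_{z_i}$, and regard them as one vector-valued section $s$. For $(t_1,\dots,t_d)\in D^d$, take the determinant of their jets at $\varphi(t_1),\dots,\varphi(t_d)$. This defines a section $\Delta$ of $(\varphi^*\det\mathcal P)^{\boxtimes d}$ on $D^d$. It does not vanish at the given fibre.

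\emph{Step 1: $\Delta$ vanishes to order $\ge\mu_k$ along each diagonal $t_i=t_l$.} The map $\varphi|_D$ is non-constant, so it is an immersion at a general point. Near the image of such a point, trivialise $\mathcal L$ and choose analytic coordinates $(u,v_1,\dots,v_{j-1})$ on $Z$ in which the branch of $\varphi(D)$ is $v=0$. For $|\alpha|\le k$ put $f_\alpha(u)=\partial_v^\alpha s(u,0)$ and $r=k+1-|\alpha|$. Among the columns of the determinant are the $2r$ vectors
\[
f_\alpha^{(a)}(u_i),\quad f_\alpha^{(a)}(u_l)\qquad(0\le a<r).
\]
Modulo the first $r$ of these, Taylor's formula gives
\[
f_\alpha^{(a)}(u_l)\equiv\sum_{b\ge r}f_\alpha^{(b)}(u_i)\frac{(u_l-u_i)^{b-a}}{(b-a)!}.
\]
A non-zero term in the exterior product uses $r$ distinct values of $b$. So the product of the $2r$ vectors vanishes to order at least $\sum_{b=r}^{2r-1}b-\sum_{a=0}^{r-1}a=r^2$. Different $\alpha$ involve disjoint sets of columns, and the claim follows.

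\emph{Step 2: restriction to $\tilde D$.} The $d$ maps $\tilde D\to D$ over $\ell$ each have degree $|\Gamma|/d$. Together they give a map $\tilde D\to D^d$. The pullback of $\Delta$ is a non-zero section of a line bundle of degree $|\Gamma|\,(\det\mathcal P\cdot D)$.

Consider a point of $D$ with ramification index $e$ over $\ell$. Let $e_0$ be the ramification index of $\tilde D$ over the same point of $\ell$. At each of the $|\Gamma|/e_0$ points of $\tilde D$ in this fibre, $e$ of the $d$ maps pass through the given point of $D$. Any two of them agree to order $e_0/e$. This contributes
\[
\frac{|\Gamma|}{e_0}\binom e2\frac{e_0}e=\frac{|\Gamma|(e-1)}2
\]
to the intersection number of $\tilde D$ with the sum of the diagonals. That number is therefore $|\Gamma|\rho/2$. By Step~1, $|\Gamma|\,(\det\mathcal P\cdot D)\ge\mu_k|\Gamma|\rho/2$.
\end{proof}

\begin{theorem}\label{thm:castelnuovo}
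Let $Z$ be of general type, with canonical model $Y$. If $\eta>0$, then
\[
\eps(K_Y;y)<2(j+1)d(d-1)
\]
for very general $y\in Y$.
\end{theorem}
\begin{proof}
We may assume that $Z\to Y$ is a morphism. Let $A$ be the pullback of $K_Y$. Since $K_Z-A$ is effective, Proposition~\ref{prop:lower} gives
\begin{equation}\label{eq:AKrho}
0\le A\cdot D\le K_Z\cdot D\le\rho.
\end{equation}
Take $\ell$ very general, and a very general point on it. As $\eta>0$, we have $F=LM$. So the fibre of $D$ over this point maps to $d$ distinct points $y_1,\dots,y_d$ of $Y$, each of them very general.

Put $t_0=2(j+1)(d-1)$, and suppose that $\eps(K_Y;y_i)\ge dt_0$ for all $i$. On the blow-up of $Y$ at $y_1,\dots,y_d$, each divisor $K_Y-dt_0P_i$ is nef. So is their average, $K_Y-t_0\sum P_i$. Since $K_Y-t\sum P_i$ is ample for small $t>0$, it is ample for all rational $t$ with $0<t<t_0$. By Serre vanishing, for large and divisible $m$ the sections of $mK_Y$ generate jets of order $k=mt-1$ simultaneously at all the $y_i$.

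Apply Proposition~\ref{prop:upper} to $\mathcal L=mA$, and divide by $k^{j+1}/(j+1)!$. Letting $m\to\infty$ and then $t\to t_0$ gives
\[
\frac{j+1}{t_0}\,A\cdot D+K_Z\cdot D\ge\rho.
\]
By \eqref{eq:AKrho} and $\eta\ge1/(d-1)$, it follows that
\[
\rho-K_Z\cdot D\le\frac{\rho}{2(d-1)}\le\frac{\eta\rho}2.
\]
This contradicts Proposition~\ref{prop:lower}.
\end{proof}

\section{Fibrations by subvarieties of small degree}\label{sec:fib}

The idea of the next proposition is due to Nakamaye \cite{Na} and Hwang--Keum \cite{HK}. We give a proof because we need equivariance and must allow $Y$ to be singular.

\begin{proposition}\label{prop:fib}
Let $A$ be an ample $\Q$-Cartier divisor on a projective variety $Y$ of positive dimension. Let a finite group $H$ act on $Y$, preserving the numerical class of $A$. Suppose that $\eps(A;y)<\eps$ for very general $y$. Then there is an integer $e\ge1$, and through each very general $y$ a subvariety $\Phi(y)$ of dimension $e$, with the following properties.
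\begin{enumerate}[label=\textup{(\alph*)}]
\item $y\mapsto[\Phi(y)]$ is an $H$-equivariant rational map from $Y$ onto a subvariety $B$ of the Chow variety of $Y$, and $\dim B\le\dim Y-e$.
\item $A^e\cdot\Phi(y)\le(e\eps)^e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let everything be defined over $k_0$. All fields $k_i$ below are countable, algebraically closed and contain $k_0$. The \emph{$k_i$-closure} of a subset is the smallest closed set defined over $k_i$ that contains it. For a $k_0$-generic point $y$, let $k_y$ be the algebraic closure of $k_0(y)$.

Call a curve $\gamma\ni y$ \emph{short at $y$} if $A\cdot\gamma<\eps\mult_y\gamma$. Every $k_0$-generic point has a short curve. Let $\Psi$ be a subvariety defined over $k_1$ and containing a $k_0$-generic point of $Y$. Call $\Psi$ \emph{saturated} if it contains every curve that is short at a $k_1$-generic point of $\Psi$. By conjugation it is enough to test one such point, and the choice of $k_1$ does not matter.

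\emph{Step 1: reachable varieties.} Fix a $k_0$-generic point $y$ and put $\Phi_0=\{y\}$. Given $\Phi_i$, choose a $k_y$-generic point $y_i\in\Phi_i$ and a curve $\gamma$ short at $y_i$. Let $\Phi_{i+1}\supseteq\Phi_i$ be the $k_y$-closure of $\gamma$. Call the varieties obtained in this way \emph{reachable from $y$}. Let $e\ge1$ be their largest dimension; by conjugation it does not depend on $y$. A reachable variety of dimension $e$ cannot be enlarged, so it is saturated. We claim:
\begin{quote}
$(*)$ If $\Psi$ is saturated and defined over $k_1$, and $y$ is a $k_1$-generic point of $\Psi$, then $\Psi$ contains every variety reachable from $y$.
\end{quote}
Suppose that $\Phi_i\subseteq\Psi$, and let $k_2$ be the algebraic closure of $k_1(y)$. An automorphism of $\C$ over $k_y$ changes neither $\Phi_i$ nor $\Phi_{i+1}$. After applying one, we may assume that a field of definition of $(y_i,\gamma)$ is algebraically independent from $k_2$ over $k_y$. Then $\Phi_i$ and $\Phi_{i+1}$ are the $k_2$-closures of $y_i$ and of $\gamma$. Since $y\in\Phi_i$, the point $y_i$ is $k_1$-generic in $\Psi$. Hence $\gamma\subseteq\Psi$, and so $\Phi_{i+1}\subseteq\Psi$. This proves $(*)$.

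\emph{Step 2: proof of \textup{(a)}.} Let $\Phi$ be reachable from $y$ and of dimension $e$, and let $y'$ be a $k_y$-generic point of $\Phi$. By $(*)$, $\Phi$ is the only variety of dimension $e$ reachable from $y'$. By conjugation, every $k_0$-generic point $y$ has a unique reachable variety $\Phi(y)$ of dimension $e$. We have just seen that $\Phi(y')=\Phi(y)$ for $k_y$-generic $y'\in\Phi(y)$.

Uniqueness shows that $\Phi(y)$ is defined over $k_0(y)$, and that $g\Phi(y)=\Phi(gy)$ for $g\in H$. So $y\mapsto[\Phi(y)]$ is an equivariant rational map. It is constant on $\Phi(y)$, which gives the bound on $\dim B$.

\emph{Step 3: proof of \textup{(b)}.} Suppose that $A^e\cdot\Phi>(e\delta)^e$ for $\Phi=\Phi(y)$ and some rational $\delta>\eps$. Let $W$ be a resolution of $\Phi$. For large and divisible $m$ we have $h^0(W,mA)>\binom{em\delta+e}e$. Hence there are a non-empty affine open subset $T\subseteq W$ and a divisor $\mathcal E\in|\mathrm{pr}_1^*(mA)|$ on $W\times T$ with multiplicity $>em\delta$ along the diagonal.

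Choose irreducible components $U_i$ of the sets $\{\mult\mathcal E>im\delta\}$, for $0\le i\le e$, such that $U_0\supseteq\dots\supseteq U_e$ and $U_e$ contains the diagonal. Their dimensions lie between $e$ and $2e-1$. So $U_i=U_{i+1}=:U$ for some $i$.

Let all these data be defined over $k_1$, and let $(x,t)$ be a $k_1$-generic point of $U$. Then $x$ is $k_1$-generic in $W$. Let $\gamma$ be a curve short at the image of $x$. It lies in $\Phi$, and we identify it with its strict transform in $W$. Let $U^+\supseteq U$ be the $k_1$-closure of $\gamma\times\{t\}$.

Suppose that $U^+\ne U$. Then $\mult_{U^+}\mathcal E\le im\delta$, while $\mult_U\mathcal E>(i+1)m\delta$. Fact~\ref{fact:ekl} gives a divisor $\mathcal E'$ with $\mult_U\mathcal E'>m\delta$ that does not contain $U^+$. These conditions are linear and defined over $k_1$, so we may take $\mathcal E'$ to be defined over $k_1$. It then does not contain $\gamma\times\{t\}$. Intersecting gives $mA\cdot\gamma>m\delta\mult_x\gamma$, which is impossible since $\gamma$ is short.

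So $U^+=U$ for every such $\gamma$. The fibre of $U$ over $t$ has dimension $<e$, and $x$ is a generic point of one of its components, over the algebraic closure of $k_1(t)$. We have shown that the image of this component in $Y$ is saturated. By $(*)$ it contains a variety of dimension $e$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:fib}
Let a finite group $H$ act on a smooth projective variety $Z$ of general type, with kernel $N$ and canonical model $Y$, where $1\le\dim Z\le j$. Suppose that $\eps(K_Y;y)<\eps$ for very general $y$. Then there are an integer $e\ge1$ and an equivariant dominant map $Z\dashrightarrow B$ with $\dim B\le\dim Z-e$, such that the kernel $N'$ of the action on $B$ satisfies
\[
[N':N]\le(r_je\eps)^e.
\]
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:fib} with $A=K_Y$, and let $\Phi=\Phi(y)$. The group $N'/N$ preserves $\Phi$. It acts faithfully on $\Phi$, because $y$ is very general. By Fact~\ref{fact:hmx}, the $N'$-invariant sections of $r_jK_Y$ define a rational map that is quasi-finite near $y$. Its restriction to $\Phi$ is $N'$-invariant, so it has degree at least $[N':N]$ onto its image. That degree is at most $(r_jK_Y)^e\cdot\Phi$.
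\end{proof}

\section{The profile of a finite group}\label{sec:groups}

Let $(F,M)$ be a witness for $H$ with kernel $N$. We simplify it in two ways. In each case $N'\supseteq N$ denotes the new kernel.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item Given an equivariant dominant map $Z\dashrightarrow B$, replace $M$ by $\C(B)$. The degree does not change. If the general fibre is irreducible, then $N'/N$ acts faithfully on it.
\item Given an $H$-stable field $L\subseteq E\subsetneq F$, replace $(F,M)$ by $(E,M_E)$. The degree is divided by $m=[F:E]$, and $[N':N]\le m$ by Lemma~\ref{lem:blocks}(b).
\end{enumerate}
A witness of degree $1$ has $Z$ unirational. So if $Z$ has positive dimension and is not uniruled, the degree is at least $2$, and Theorem~\ref{thm:clifford} supplies a field $E$ for (S2).

\subsection{Small degree}
\begin{theorem}\label{thm:A}
Let $H$ have a witness of degree $d$, dimension $j$ and kernel $N$. Then $H/N$ has a normal series whose factors can be labelled small or geometric in such a way that
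\[
\prod_{P\text{ small}}|P|\le d\qquad\text{and}\qquad\sum_{P\text{ geometric}}\rc(P)\le j+c(d).
\]
\end{theorem}
\begin{proof}
We use induction on $d$, and for fixed $d$ induction on $j$. If $j=0$, then $N=H$.

Suppose that $Z$ is uniruled. Apply (S1) to its maximal rationally connected fibration $Z\dashrightarrow B$, and label $N'/N$ geometric. We have $\dim B<j$ and $\rc(N'/N)\le j-\dim B$. The induction hypothesis for $H/N'$ finishes this case.

Suppose that $Z$ is not uniruled. Apply (S2) to the field $E$ of Theorem~\ref{thm:clifford}, and label $N'/N$ small. The new witness has degree $d/m$ and dimension at most $j+2m-3$. It remains to check that $2m-3+c(d/m)\le c(d)$. This is an equality if $m=d$, and otherwise it follows from $m+d/m\le d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The first assertion follows from Lemma~\ref{lem:witness} and Theorem~\ref{thm:A}, since $c$ is non-decreasing. Let $S$ be as in the second assertion. The subgroup $S\cap H$ has index $\le d$ in $S$, so $S\le H$. Being simple, $S$ embeds in one factor of the series. That factor is not small, because $|S|>d$.
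\end{proof}

\begin{corollary}\label{cor:quadratic}
A non-abelian simple group $G$ with $\edd2(G)\le2$ is one of $A_5$, $\PSL_2(\F_7)$, $A_6$ and $\PSL_2(\F_{11})$. In particular, no quadratic extension reduces the general septic to two parameters.
\end{corollary}
\begin{proof}
Among the witnesses for $G$ with trivial kernel and degree $\le2$, choose one of least dimension $j\le2$.

If $Z$ is uniruled, then $G$ acts trivially on the base of the maximal rationally connected fibration, by minimality. So $G$ acts faithfully on $\PP^1$ or on a rational surface, and it is $A_5$, $\PSL_2(\F_7)$ or $A_6$ by \cite{DI}.

Otherwise the degree is $2$, and Theorem~\ref{thm:clifford} gives $\trdeg M_L\le3$. By Lemma~\ref{lem:blocks}(b), $G$ acts faithfully on $M_L\subseteq L$, so $\ed(G)\le3$. Beauville \cite{Be} showed that every non-abelian simple group with $\ed\le3$ is in the stated list.

Finally, if $\edd2(S_7)\le2$, then Lemma~\ref{lem:witness} gives a witness for $A_7$ of the kind just excluded.
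\end{proof}

\begin{example}\label{ex:segre}
Let $G\subset\GL((\C^2)^{\otimes m})$ be the central product of $m\ge2$ copies of $\SL_2(\F_5)$. This group is perfect, so it has no proper subgroup of index $\le4$. It contains an extraspecial group of order $2^{2m+1}$, so $\ed(G)=2^m$ by \cite{KM}.

Let $Z$ be the cone of tensors $u\otimes v$ with $u\in\C^2$ and $v\in(\C^2)^{\otimes(m-1)}$. It is a faithful $G$-variety, equivariantly birational to a vector bundle of rank $2^{m-1}$ over $\PP^1$. The twist of $\PP^1$ by $\tau$ is a conic, so the twist of $Z$ becomes rational over a quadratic extension. By \cite[Thm.~4.1]{Sh}, $\edd2(G)\le2^{m-1}+1$. Thus $\ed(G)-\edd2(G)$ is unbounded among groups with no subgroups of small index, and a rational variety is responsible for the drop.
\end{example}

\subsection{Fixed dimension}
\begin{lemma}\label{lem:b2}
$b_2<\infty$.
\end{lemma}
\begin{proof}
A finite group acting faithfully on a curve of genus $1$ is solvable. A non-uniruled surface with $\kappa\le0$ has $\kappa=0$, and the group acts on its minimal model. On a bielliptic surface the group is solvable, as one sees from the Albanese fibration. On an abelian surface, its quotient by the translations embeds in $\GL_4(\Z)$. On a K3 surface it acts faithfully on $H^2$, so it embeds in $\GL_{22}(\Z)$. On an Enriques surface, an extension of it by $\Z/2$ acts faithfully on the K3 cover. Finite subgroups of $\GL_{22}(\Z)$ have bounded order, by Minkowski's theorem.
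\end{proof}

\begin{theorem}\label{thm:B}
Suppose that $b_j<\infty$, and put $\lambda=\max\{I_j,\,b_j,\,2j(j+1)r_j\}$. If $H$ has a witness of degree $d$, dimension $i\le j$ and kernel $N$, then $\nu(H/N)\le(\lambda d^2)^i$.
\end{theorem}
\begin{proof}
The function $\nu$ is multiplicative in extensions and is bounded by the order. We use induction on $d$, and for fixed $d$ induction on $i$. The case $i=0$ is trivial. Let $i\ge1$.

\emph{Case 1: $Z$ is uniruled.} Apply (S1) to the maximal rationally connected fibration. The dimension drops, and $\nu(N'/N)\le I_j$ by Fact~\ref{fact:jordan}.

\emph{Case 2: $Z$ is not uniruled and $\kappa(Z)<i$.} If $\kappa(Z)\le0$, then $\nu(H/N)\le b_j$. Otherwise apply (S1) to the Iitaka fibration, whose very general fibre has $\kappa=0$. The dimension drops, and $\nu(N'/N)\le b_j$.

\emph{Case 3: $Z$ is of general type and $\eta=0$.} Apply (S2) to the field $E$ of Theorem~\ref{thm:clifford}. The dimension is still $i$, so
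\[
\nu(H/N)\le m\,(\lambda d^2/m^2)^i\le(\lambda d^2)^i.
\]

\emph{Case 4: $Z$ is of general type and $\eta>0$.} By Theorem~\ref{thm:castelnuovo}, Corollary~\ref{cor:fib} applies with $\eps=2(j+1)d^2$. Apply (S1) to the resulting map. The dimension drops by at least $e$, and $[N':N]\le(\lambda d^2)^e$.

In Cases 1, 2 and 4, the induction hypothesis for $H/N'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Combine Lemmas~\ref{lem:witness} and~\ref{lem:b2} with Theorem~\ref{thm:B}, and take $C_j=\lambda^j$.
\end{proof}

\begin{remark}\label{rem:uncond}
The number $b_j$ is used only in Case~2. For a simple group, exactly one step of the induction has a non-trivial factor. So the following holds for every $j$, with no hypothesis. There is a constant $C_j$ such that a non-abelian simple group with $\ed(G;\le d)\le j$ either has $|G|\le C_jd^{2j}$, or acts faithfully on a non-uniruled variety of dimension $\le j$ with $\kappa\le0$.
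\end{remark}

\begin{corollary}\label{cor:psl}
There is an absolute constant $c>0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $G$ be a non-abelian simple group, and let $\mu(G)$ be the least index of a proper subgroup. Then $d_2(G)\ge\min\{\mu(G),\,c|G|^{1/4}\}$. Moreover $\ed(G;\le d)\ge3$ for all $d<c|G|^{1/4}$.
\item For every prime power $q\ge4$ we have $cq^{3/4}\le d_2(\PSL_2(\F_q))\le q(q-1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is Theorem~B with $j=2$, since $\nu(G)=|G|$. The lower bound in (b) follows after decreasing $c$, because $\mu(\PSL_2(\F_q))\ge q/2$ by Dickson's classification of the subgroups. For the upper bound, pass to the fixed field of a cyclic subgroup of index $q(q-1)$ and use Kummer theory.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection*{The general polynomial}
Theorem~A reduces lower bounds for $\edd d(S_n)$, for small $d$, to lower bounds for $\rc(A_n)$, which we have not estimated. The vanishing of the first few power sums gives Fano varieties showing that $\rc(A_n)\le n-\sqrt{2n}+O(1)$. Among quasismooth Fano weighted complete intersections, the least dimension admitting a faithful action of $S_n$ is $n-o(n)$ \cite{EJM}.
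\begin{question}
Is $\rc(A_n)\ge n-O(\sqrt n)$?
\end{question}
A positive answer would show that an accessory equation of degree $d<n$ removes only $O(d+\sqrt n)$ parameters from the general polynomial of degree $n$.

\subsection*{The constants}
\begin{question}
(a) Is $b_j$ finite for every $j$? (b) Can $2d-3$ be replaced by $d-1$ in Theorem~C(a)? (c) Can the exponent $2j$ in Theorem~B be replaced by one that does not depend on $j$?
\end{question}
Under the abundance conjecture, (a) is a question about finite groups acting on varieties with numerically trivial canonical class.

\subsection*{Towers}
Our bounds depend on the total degree of the accessory extension. They therefore say nothing about resolvent degree, where towers of any length are allowed.
\begin{question}
Suppose that the accessory extension is a tower with steps of degrees $m_1,\dots,m_r$. Does Theorem~A hold with an error term $O(m_1+\dots+m_r)$?
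\end{question}

\end{document}
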